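\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent {\sc Proof:}}{$\Box$ \vspace{2 ex}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\begin{center}
{\large Semisimple orbits of Lie algebras and card shuffling in arbitrary characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

AMS Primary Subject Classifications: 20G40, 20F55

\begin{abstract}
Reduction of roots modulo $p$ is used to attach signed measures on the Weyl group $W$, called $x$-shuffles, to any connected reductive group $G$ in characteristic $p$. They multiply like riffle shuffles and have eigenvalues $1/x^k$. It is proved that a random semisimple orbit on the Lie algebra of $G$ over $\F_q$ gives the same measure on conjugacy classes as any $q$-shuffle. Bad primes, all isogeny types and non-split forms are allowed. Fulman conjectured this identity for split simply connected groups, regular primes and the descent algebra measure $M_{W,q}$, together with the non-negativity of $M_{W,q}$. For split groups his identity is shown to hold exactly when $p$ is regular. The non-negativity assertion is disproved in every type other than $A,B,C,G_2$. Finally, for all but finitely many pairs $(G,q)$ with $G$ split, simple and simply connected, a random walk on $W$ is constructed whose $k$th step matches the semisimple orbits over $\F_{q^k}$ for every $k$.
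\end{abstract}

\section{Definition of the $x$-Shuffles of a Reductive Group} \label{definition}

This section introduces the signed measures which govern semisimple orbits in arbitrary characteristic. (A signed measure on $W$ is an element of $\R[W]$ of total mass one.) The motivation is Conjecture 1 of Fulman \cite{F1}. It concerns a split, simply connected semisimple group over $\F_q$ in good and regular characteristic, and a map $\Phi$, recalled in Section \ref{semisimple}, from semisimple orbits on the Lie algebra to conjugacy classes of $W$. It makes two assertions about a signed measure $M_{W,q}$ built from the idempotents of Bergeron, Bergeron, Howlett, and Taylor \cite{BBHT}:
\begin{itemize}
\item[(A)] For a uniformly chosen orbit and every conjugacy class $C$ of $W$, $\Prob(\Phi=C)=\sum_{w\in C}M_{W,q}(w)$.
\item[(B)] $M_{W,q}(w)\geq 0$ for all $w\in W$.
\end{itemize}
The main result here, Theorem \ref{main}, is a form of (A) for every connected reductive group over every finite field. Theorems \ref{negative} and \ref{negativeD} disprove (B), and Theorem \ref{walks} gives a substitute for it.

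Let $G$ be a connected reductive group over $\overline{\F}_p$. Let $T$ be a maximal torus, $\T$ its Lie algebra, and $r$ its dimension. Let $R$ be the root system, with positive roots $R^+$ and simple roots $\Pi$. The roots span a real vector space $V$ of dimension $n$, which is given an inner product invariant under the automorphisms of $R$.

A subset $S\subseteq R$ has two ranks. Let $\rk_0(S)$ be the dimension of its span in $V$, and let $\rk(S)$ be the dimension of the span of the differentials $d\alpha\in\T^*$, $\alpha\in S$. Since the group $\Z S$ is generated by $\rk_0(S)$ elements, $\rk(S)\leq\rk_0(S)$. The prime $p$ is called {\it regular} if the two ranks agree for every $S$. Recall that $p$ is {\it good} exactly when $\Z R/\Z S$ has no $p$-torsion for any $S$ (\cite{SS}, I.4). Thus regular primes are good, and for semisimple $G$ a good prime not dividing the index of connection is regular.

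For any $S\subseteq R$ put
\[ x_S=\sum_{w\in W:\ w(S)\subseteq R^+} w. \]
The $x_J$ with $J\subseteq\Pi$ are the usual basis of Solomon's descent algebra. Let $I_k$ be the span of the $x_S$ with $\rk(S)\leq k$, and let $I_k^0$ be the span of those with $\rk_0(S)\leq k$. Because $x_Sw=x_{w^{-1}S}$ and $x_{R^+}=id$, there is a chain of right ideals
\[ 0=I_{-1}\subseteq I_0\subseteq\cdots\subseteq I_n=\R[W]. \]

{\bf Definition} For real $x\neq0$, an element $M$ of $\R[W]$ is an {\it $x$-shuffle} for $G$ if
\[ (M-x^{-k})\,I_k\subseteq I_{k-1}\qquad(0\leq k\leq n). \]

There is a canonical example. Give $\R[W]$ the inner product in which $W$ is orthonormal. Orthogonal projection onto $I_k\cap I_{k-1}^{\perp}$ commutes with right multiplication, so it is left multiplication by an idempotent $E_k$. Set
\[ N_{G,x}=\sum_{k=0}^n\frac{E_k}{x^k}. \]

\begin{theorem} \label{signed}
Every $x$-shuffle is a signed measure, and the product of an $x$-shuffle and a $y$-shuffle is an $xy$-shuffle. The element $N_{G,x}$ is the only $x$-shuffle with $M(w)=M(w^{-1})$ for all $w$, and $N_{G,x}N_{G,y}=N_{G,xy}$.
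\end{theorem}

\begin{proof}
The element $x_{\emptyset}=\sum_w w$ lies in $I_0$. Hence $Mx_{\emptyset}=x_{\emptyset}$, which says that $M$ has mass one. The statements about products are immediate. The symmetry condition says that left multiplication by $M$ is self-adjoint. A self-adjoint $x$-shuffle preserves $I_k\cap I_{k-1}^{\perp}$, and so acts on it as $x^{-k}$.
\end{proof}

{\bf Remarks}

\begin{enumerate}
\item For $GL_n$, assertion (A) is a theorem of Diaconis, McGrath, and Pitman \cite{DMP}. Fulman \cite{F1} proved it in types $A$ and $B$, and for the identity class in all types. The published version \cite{F2} poses the question in very good characteristic for a hyperplane walk measure $H_{W,x}$, which need not equal $M_{W,x}$ \cite{F3}. For regular $p$ both measures are $x$-shuffles (Theorem \ref{descent}).

\item Hyde \cite{Hy} expressed factorization statistics of polynomials over $\F_q$ through the cohomology of configurations in $\R^3$. Petersen and Tosteson \cite{PT} extended his formula to Weyl groups, and Brauner \cite{Br} identified the cohomology groups in question with the modules generated by the idempotents of \cite{BBHT}. Taken together these results imply (A) for regular $p$, so that case is not claimed as new.

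\item The formula of \cite{PT} is stated for every finite field, but it needs a condition on the characteristic. For $SL_3$ over $\F_3$ it would give $10/3$ orbits with $\Phi=id$, whereas there are $4$. The point of the definition above is to replace the ideals $I_k^0$, which form the filtration of Varchenko and Gelfand \cite{VG}, by the ideals $I_k$. The difficulty at bad primes is that centralizers need not be Levi subgroups, so their root systems do not come from the real hyperplane arrangement. Theorem \ref{split} overcomes this.
\end{enumerate}

\section{Formulas for $x$-Shuffles and their Eigenvalues} \label{eigenvalues}

This section first relates $x$-shuffles to $M_{W,x}$. It then decomposes the ideals $I_k$ and computes the mass which an $x$-shuffle gives to a conjugacy class.

Let $\Gamma_0$ be the fundamental chamber and identify $w$ with the chamber $w^{-1}\Gamma_0$. Then $\R[W]$ is the space of functions on chambers, and $x_S$ is the indicator of the chambers on which all roots of $S$ are positive. Faces of the arrangement of root hyperplanes are taken relatively open, and $A\leq B$ means that $A$ lies in the closure of $B$. The span of a face is called a flat. Let $R_A$ be the set of roots vanishing on $A$. The product $AB$ is the face on which the roots of $R_A$ have the same signs as on $B$, and the other roots have the same signs as on $A$.

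For $J\subseteq\Pi$ let $A_J$ be the face of $\Gamma_0$ with $R_{A_J}\cap\Pi=J$. Its translates are the faces of type $J$. Call $\Psi\subseteq R$ {\it $p$-closed} if it contains every root $\alpha$ with $\rk(\Psi\cup\{\alpha\})=\rk(\Psi)$. The $p$-closed sets are root subsystems. They are closed under intersection, and so form a lattice $L$.

Lemma \ref{faces} is the familiar triangularity of the walks of Bidigare, Hanlon, and Rockmore \cite{BHR}; compare Denham \cite{De} and Reiner, Saliola, and Welker \cite{RSW}.

\begin{lemma} \label{faces}
Let $\rho$ be $\rk$ or $\rk_0$. Let $v$ be a $W$-invariant function on faces such that $\sum_{A:\,S\subseteq R_A}v(A)=x^{-\rho(S)}$ for all $S\subseteq R$. If $\rho=\rk$, suppose also that $R_A$ is $p$-closed whenever $v(A)\neq0$. Let $M=\sum_Jv(A_J)x_J$. Then $(M-x^{-\rho(S)})x_S$ is a linear combination of elements $x_{S'}$ with $\rho(S')<\rho(S)$.
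\end{lemma}

\begin{proof}
Each face of type $J$ is $wA_J$ for a unique $w$ with $w(J)\subseteq R^+$, and then $(wA_J)\Gamma_0=w\Gamma_0$. Thus $(M\phi)(\Gamma)=\sum_Av(A)\phi(A\Gamma)$ for every function $\phi$ on chambers. The function $\Gamma\mapsto x_S(A\Gamma)$ is zero if some root of $S$ is negative on $A$, and is $x_{S\cap R_A}$ otherwise. If $v(A)\neq0$ and $S\not\subseteq R_A$, then $\rho(S\cap R_A)<\rho(S)$.
\end{proof}

Next we recall the definition of $M_{W,x}$ from \cite{F1}. Let $\lambda_K$ be the set of subsets of $\Pi$ which are $W$-conjugate to $K$. For $K\subseteq J\subseteq\Pi$ let $\nu_K^J$ be the number of $w$ with $w(J)\subseteq R^+$ and $w(K)\subseteq\Pi$. Elements $e_K$, and then $M_{W,x}$, are defined by
\[ x_J=\sum_{K\subseteq J}\frac{\nu_K^J}{|\lambda_K|}\,e_K,\qquad M_{W,x}=\sum_{K\subseteq\Pi}\frac{e_K}{|\lambda_K|\,x^{|K|}}. \]
Write $M_{W,x}=x^{-n}\sum_Ju(A_J)x_J$, where $u$ is a $W$-invariant function on faces. For a flat $X$, let $z(X)$ be the sum of $u$ over the faces spanning $X$. For $A\leq B$, let $c(A,B)$ be the number of faces $B'$ with the same span as $B$ and with $AB'=B$. Equation (\ref{weights}) below is Saliola's eigensection equation for the uniform section; see Section 2 of \cite{Br}.

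\begin{theorem} \label{descent}
For every face $B$ and every flat $X$,
\begin{equation} \label{weights}
\sum_{A\leq B}u(A)\,c(A,B)=x^{\dim B},
\end{equation}
\begin{equation} \label{flatsum}
\sum_{X'\subseteq X}z(X')=x^{\dim X}.
\end{equation}
Furthermore $(M_{W,x}-x^{-k})I_k^0\subseteq I_{k-1}^0$, and likewise for $H_{W,x}$. In particular both are $x$-shuffles when $p$ is regular.
\end{theorem}

\begin{proof}
Comparing coefficients of $e_K$ gives $\sum_{J\supseteq K}u(A_J)\nu_K^J=x^{n-|K|}$. The map $w\mapsto B'=w^{-1}A_{w(K)}$ is a bijection from the $w$ with $w(K)\subseteq\Pi$ to the faces spanning $K^{\perp}$, with inverse given by $w^{-1}\Gamma_0=B'\Gamma_0$. The condition $w(J)\subseteq R^+$ says that the roots of $J\setminus K$ are positive on $B'$, that is, $A_JB'=A_K$. Hence $\nu_K^J=c(A_J,A_K)$, proving (\ref{weights}).

Averaging (\ref{weights}) over the faces $B$ spanning $X$ gives (\ref{flatsum}). For $X=S^{\perp}$ this is the hypothesis of Lemma \ref{faces} with $v=x^{-n}u$ and $\rho=\rk_0$. The face weights of $H_{W,x}$ satisfy (\ref{flatsum}) too, since they are obtained by sharing $z(X)$ equally among the faces spanning $X$ \cite{F3}.
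\end{proof}

For $S\subseteq R$ with $S=-S$, let $U(S)$ be the span of the $x_{S'}$ with $S'\subseteq S$. This is the space of functions on the chambers of the arrangement $\{\alpha^{\perp}:\alpha\in S\}$. Let $U^k(S)$ be the span of those $x_{S'}$ with $|S'|\leq k$.

The Orlik-Solomon algebra $\OS(S)$ will be needed. Take the exterior algebra on generators $a_{\alpha}=a_{-\alpha}$, $\alpha\in S$, with the graded derivation $\partial$ sending each generator to $1$. Then $\OS(S)$ is its quotient by the span of the monomials in linearly dependent roots and of their images under $\partial$. The following facts are in Chapters 2 and 3 of Orlik and Terao \cite{OT}.
\begin{itemize}
\item[(i)] An inclusion $S'\subseteq S$ induces an injection $\OS(S')\to\OS(S)$ commuting with $\partial$. In particular, monomials in independent roots are non-zero.
\item[(ii)] $\OS^k(S)=\bigoplus_Y\OS_Y(S)$, where $Y$ runs over the $k$-dimensional subspaces spanned by roots. Here $\OS_Y(S)=\OS_Y(S\cap Y)$ is spanned by the monomials whose roots form a basis of $Y$.
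\item[(iii)] If $S\neq\emptyset$, the complex $(\OS(S),\partial)$ is exact.
\item[(iv)] The dimension of $\OS(S)$ is the number of chambers of the arrangement.
\end{itemize}
Lemma \ref{graded} is essentially due to Varchenko and Gelfand \cite{VG}. A proof is included since compatibility with inclusions is important.

\begin{lemma} \label{graded}
There are isomorphisms $\OS^k(S)\to U^k(S)/U^{k-1}(S)$ compatible with inclusions of sets $S$. Moreover, if $S'$ consists of $k$ linearly independent roots, then $x_{S'}\notin I^0_{k-1}$.
\end{lemma}

\begin{proof}
In this proof functions on chambers are multiplied pointwise. Let $h_{\alpha}=x_{\{\alpha\}}$, so that $h_{\alpha}+h_{-\alpha}=1$ and $x_{S'}=\prod_{\alpha\in S'}h_{\alpha}$. Orient, once and for all, each subspace spanned by roots. Send $a_{\alpha_1}\cdots a_{\alpha_k}$ to zero if the roots are dependent, and otherwise to $\pm h_{\alpha_1}\cdots h_{\alpha_k}$, with the sign of the ordered basis $\alpha_1,\ldots,\alpha_k$. Modulo $U^{k-1}(S)$ this is alternating and is unchanged when a root is negated.

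To see that the relations hold, let $\alpha_0,\ldots,\alpha_k$ be dependent. If they span fewer than $k$ dimensions, every term of $\partial(a_{\alpha_0}\cdots a_{\alpha_k})$ goes to zero. Otherwise, after negating some roots, their unique linear relation is $\sum_{i\in D}c_i\alpha_i=0$ with all $c_i>0$. By Cramer's rule the image of $\partial(a_{\alpha_0}\cdots a_{\alpha_k})$ is $\pm\sum_{i\in D}\prod_{j\neq i}h_{\alpha_j}$. The linear relation gives
\[ \prod_{i\in D}h_{\alpha_i}=0,\qquad \prod_{i\in D}(1-h_{\alpha_i})\prod_{j\notin D}h_{\alpha_j}=0. \]
Expanding the second equation and using the first shows that this image lies in $U^{k-1}(S)$.

The first equation also shows that a product of $h_{\alpha}$ over dependent roots is a combination of shorter products in the same roots. Hence the maps are onto, and $I_k^0=U^k(R)$. By (iv) the maps are isomorphisms. The last assertion now follows from (i).
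\end{proof}

A representation $Q$ of a finite poset assigns a finite dimensional real vector space $Q(\Psi)$ to each element, and compatible linear maps $Q(\Psi)\to Q(\Psi')$ to the relations $\Psi\leq\Psi'$. Let $P_{\Sigma}$ be the representation with $P_{\Sigma}(\Psi)=\R$ for $\Psi\geq\Sigma$, zero elsewhere, and identity maps. The projective representations are the direct sums of the $P_{\Sigma}$. The following bound is standard.

\begin{lemma} \label{syzygy}
Suppose that every chain in the poset has at most $k+1$ elements. If
\[ 0\to Q_k\to Q_{k-1}\to\cdots\to Q_0\to Q\to0 \]
is exact and $Q_0,\ldots,Q_{k-1}$ are projective, then $Q_k$ is projective.
\end{lemma}

\begin{proof}
Elements of the poset have heights between $0$ and $k$. If $Q$ vanishes at heights less than $j$, the kernel of the natural surjection $\bigoplus_{\Sigma}Q(\Sigma)\otimes P_{\Sigma}\to Q$ vanishes at heights at most $j$. Iterating shows that every representation has a projective resolution of length at most $k$. Now apply Schanuel's lemma.
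\end{proof}

With these lemmas, the spaces $U(\Psi)$ for all $p$-closed $\Psi$ can be split simultaneously. The idea is that the top Orlik-Solomon space in real rank $k$ is a $k$th syzygy, while reduction modulo $p$ can only lower the rank.

\begin{theorem} \label{split}
For every $G$ and $p$ there are subspaces $\Theta_{\Sigma}\subseteq\R[W]$, indexed by $\Sigma\in L$, such that
\[ U(\Psi)=\bigoplus_{\Sigma\in L,\ \Sigma\subseteq\Psi}\Theta_{\Sigma}\qquad\mbox{for all }\Psi\in L. \]
Consequently $I_k=\bigoplus_{\rk(\Sigma)\leq k}\Theta_{\Sigma}$.
\end{theorem}

\begin{proof}
For a subspace $Y$ spanned by roots, let $L_Y=\{\Psi\cap Y:\Psi\in L\}$. A member of $L_Y$ contains every root in $Y$ whose differential lies in the span of its own differentials. Hence $\rk$ increases strictly along chains of $L_Y$. Since $\rk(R\cap Y)\leq\dim Y$, these chains have at most $\dim Y+1$ elements.

If $Z\subseteq Y$, a representation of $L_Z$ pulls back to $L_Y$ along $\Psi\mapsto\Psi\cap Z$. The pullback of $P_{\Sigma}$ is $P_{\Sigma'}$, where $\Sigma'$ is the smallest member of $L_Y$ containing $\Sigma$. Thus pullback preserves projectivity.

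We show by induction on $k=\dim Y$ that $\Psi\mapsto\OS_Y(\Psi)$ is a projective representation of $L_Y$. This is clear for $k=0$. For $k>0$, facts (i) and (iii) give an exact sequence of representations of $L_Y$,
\[ 0\to\OS^k\to\OS^{k-1}\to\cdots\to\OS^0\to Q\to0, \]
where $Q$ is defined as the last cokernel and $\OS^k=\OS_Y$. By (ii), each $\OS^j$ with $j<k$ is a direct sum of pullbacks of representations $\OS_Z$ with $\dim Z=j$. It is therefore projective, and Lemma \ref{syzygy} completes the induction.

Pulling back to $L=L_V$ shows that every $\OS^k$ is a projective representation of $L$. By Lemma \ref{graded}, the representation $\Psi\mapsto U(\Psi)$ has a filtration with these as quotients. So it too is projective, and is a direct sum of copies of the $P_{\Sigma}$. Its structure maps are inclusions of subspaces of $\R[W]$, which gives the first assertion. The second follows because $I_k$ is the sum of the $U(\Psi)$ with $\Psi\in L$ and $\rk(\Psi)\leq k$.
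\end{proof}

To allow for non-split groups, let $\sigma$ be an automorphism of $R$ preserving $\Pi$ and the function $\rk$. An element $\tau\in W\sigma$ permutes the chambers, and so acts on $\R[W]$. Explicitly it sends $w$ to $\sigma w\tau^{-1}$ and $x_S$ to $x_{\tau S}$. Let $\theta_k(\tau)$ be its trace on $I_k/I_{k-1}$.

Let $L^{\tau}$ be the poset of $\tau$-stable members of $L$. For $\Psi\in L^{\tau}$, let $b_{\Psi}(\tau)$ be the number of $\tau$-stable positive systems of $\Psi$ (the empty root system has one). Define integers $\theta_{\Sigma}(\tau)$ recursively by
\begin{equation} \label{moebius}
b_{\Psi}(\tau)=\sum_{\Sigma\in L^{\tau},\ \Sigma\subseteq\Psi}\theta_{\Sigma}(\tau).
\end{equation}

\begin{theorem} \label{eigen}
One has $\theta_k(\tau)=\sum_{\Sigma\in L^{\tau},\,\rk(\Sigma)=k}\theta_{\Sigma}(\tau)$. Left multiplication by an $x$-shuffle $M$ has eigenvalues $1/x^k$ with multiplicities $\theta_k(id)$. If $C\subseteq W\sigma$ is the $W$-conjugacy class of $\tau$, then
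\[ \sum_{w:\,w\sigma\in C}M(w)=\frac{|C|}{|W|}\sum_{k=0}^n\frac{\theta_k(\tau)}{x^k}. \]
\end{theorem}

\begin{proof}
Write $\tau$ in block form using Theorem \ref{split}. Since
\[ \tau\Theta_{\Sigma}\subseteq U(\tau\Sigma)\subseteq\Theta_{\tau\Sigma}\oplus I_{\rk(\Sigma)-1}, \]
the diagonal block at $\Sigma$ vanishes unless $\Sigma\in L^{\tau}$. For $\Psi\in L^{\tau}$, the space $U(\Psi)$ is the permutation module on the positive systems of $\Psi$, so $\tau$ has trace $b_{\Psi}(\tau)$ on it. Thus the traces of the diagonal blocks satisfy (\ref{moebius}), and are equal to the $\theta_{\Sigma}(\tau)$. This proves the first assertion. The second is clear from the definition of an $x$-shuffle.

For any $M\in\R[W]$, computing in the basis $W$ gives
\begin{equation} \label{trace}
\mathrm{tr}\,(\phi\mapsto M(\tau\phi))=\sum_{w\in W}M(w\tau w^{-1}\sigma^{-1})=\frac{|W|}{|C|}\sum_{w:\,w\sigma\in C}M(w).
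\end{equation}
If $M$ is an $x$-shuffle, computing the same trace on the quotients $I_k/I_{k-1}$ gives $\sum_k\theta_k(\tau)/x^k$.
\end{proof}

\section{Semisimple Orbits in Arbitrary Characteristic} \label{semisimple}

This section proves the main theorem. Suppose that $G$ is defined over $\F_q$, and let $F$ be the Frobenius map on $G$ and on its Lie algebra $\mathcal G$. Choose $T$ and the Borel subgroup defining $R^+$ to be $F$-stable. Then $F$ permutes the root subgroups by an automorphism $\sigma$ of $R$ preserving $\Pi$, and $d(\sigma\alpha)(Ft)=d\alpha(t)^q$ for $t\in\T$. In particular $\sigma$ preserves $\rk$. If $G$ is split, $\sigma$ is the identity.

An $F$-stable maximal torus has the form $gTg^{-1}$, where $g^{-1}F(g)$ represents some $w\in W$. Its {\it type} is the $W$-conjugacy class of $w\sigma$, and this determines the torus up to $G^F$ conjugacy (\cite{C}, Proposition 3.3.3).

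The following standard facts hold in every characteristic (\cite{Bo}, 11.8 and 13.19; \cite{St}, Section 3). Each semisimple $G$-orbit on $\mathcal G$ meets $\T$ in a single $W$-orbit. For $t\in\T$, the connected centralizer $C_G(t)^{\circ}$ is reductive, with maximal torus $T$ and root system
\[ R_t=\{\alpha\in R: d\alpha(t)=0\}\in L. \]
The component group $\pi_0(t)=C_G(t)/C_G(t)^{\circ}$ is $W_t/W(R_t)$, where $W_t$ is the stabilizer of $t$ and $W(R_t)$ is the Weyl group of $R_t$.

For semisimple $y\in\mathcal G^F$, let $\Phi(y)$ be the type of a maximally split torus of $C_G(y)^{\circ}$, that is, of an $F$-stable maximal torus in an $F$-stable Borel subgroup of $C_G(y)^{\circ}$. It depends only on the $G^F$-orbit of $y$. Let $c$ be the $G$-orbit of $y$. By the Lang-Steinberg theorem (\cite{SS}, I.2), the rule $\mathrm{Ad}(g)y\mapsto g^{-1}F(g)$ matches the $G^F$-orbits on $c^F$ with the $F$-conjugacy classes of $\pi_0(y)$. A uniform element of $\pi_0(y)$ selects the orbit of $y'$ with probability $1/|\pi_0(y')^F|$.

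A {\it random semisimple orbit} is chosen as follows. First pick $c$ uniformly among the $F$-stable semisimple $G$-orbits. Then pick a $G^F$-orbit on $c^F$ with the probabilities just given. If centralizers are connected, as in the setting of \cite{F1}, there is no choice at the second step.

\begin{theorem} \label{main}
Let $G$ be any connected reductive group defined over any finite field $\F_q$. Let $M$ be any $q$-shuffle for $G$, for instance $N_{G,q}$. Let $C\subseteq W\sigma$ be a $W$-conjugacy class and let $\tau\in C$. Then for a random semisimple orbit,
\[ \Prob(\Phi=C)=\frac{|C|}{|W|}\sum_{k=0}^n\frac{\theta_k(\tau)}{q^k}=\sum_{w:\,w\sigma\in C}M(w). \]
\end{theorem}

\begin{proof}
Following an idea of Petersen and Tosteson \cite{PT}, we count points of $\T$ together with a positive system. Call $(t,\Delta,w)$ {\it admissible} if $t\in\T$, $\Delta$ is a positive system of $R_t$, $w\in W$, and
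\[ wF(t)=t,\qquad w\sigma(\Delta)=\Delta. \]
For such a triple, choose $g$ with $g^{-1}F(g)$ equal to a representative $\dot w$ of $w$, and put $y=\mathrm{Ad}(g)t$. Then $F(y)=y$. The map $F$ permutes the root subgroups of $gTg^{-1}$ by $w\sigma$, so $\Delta$ defines an $F$-stable Borel subgroup of $C_G(y)^{\circ}$ containing $gTg^{-1}$. Hence $\Phi(y)$ is the class of $w\sigma$.

The first step is to show that a uniformly chosen admissible triple gives a random semisimple orbit. Fix an $F$-stable orbit $c$, a point $t\in c\cap\T$, and $\Delta$. The $w$ with $wF(t)=t$ form a coset of $W_t$. Since $W(R_t)$ acts simply transitively on positive systems, exactly one $w$ in each coset of $W(R_t)$ within it is admissible. Let $w_1$ be one admissible choice, with associated $g_1$ and $y_1$. Any other has $y=\mathrm{Ad}(gg_1^{-1})y_1$, and
\[ (gg_1^{-1})^{-1}F(gg_1^{-1})=g_1\dot w\dot w_1^{-1}g_1^{-1}. \]
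These elements run once through $\pi_0(y_1)$. Thus the $G^F$-orbits on $c^F$ occur with the required probabilities. The number of admissible triples belonging to $c$ is
\[ \frac{|W|}{|W_t|}\cdot|W(R_t)|\cdot\frac{|W_t|}{|W(R_t)|}=|W|, \]
so $c$ is uniform as well.

The second step is to count the triples. The map $wF$ is bijective and semilinear, so by Lang's theorem it has $q^d$ fixed points on any stable subspace of $\T$ of dimension $d$. The first step shows that each $t$ lies in as many admissible triples as there are $w$ with $wF(t)=t$. So there are $|W|q^r$ triples in all, and $q^r$ orbits $c$. Now fix $\tau=w\sigma$. If $wF(t)=t$, then $R_t\in L^{\tau}$. By (\ref{moebius}), the number of triples with this $w$ is
\begin{eqnarray*}
\sum_{t:\,wF(t)=t}b_{R_t}(\tau)
&=&\sum_{\Sigma\in L^{\tau}}\theta_{\Sigma}(\tau)\,|\{t: wF(t)=t,\ \Sigma\subseteq R_t\}|\\
&=&\sum_{\Sigma\in L^{\tau}}\theta_{\Sigma}(\tau)\,q^{r-\rk(\Sigma)}\\
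&=&q^r\sum_{k=0}^n\frac{\theta_k(\tau)}{q^k}.
\end{eqnarray*}
The second equality holds because the common kernel of the $d\alpha$, $\alpha\in\Sigma$, is $wF$-stable of dimension $r-\rk(\Sigma)$. The third is Theorem \ref{eigen}. Summing over $\tau\in C$ and dividing by $|W|q^r$ gives the first equality of the theorem. The other follows from Theorem \ref{eigen}.
\end{proof}

Theorem \ref{sharp} shows that the measure $M_{W,q}$ really must be changed at every prime which is not regular.

\begin{theorem} \label{sharp}
Let $G$ be a split connected reductive group over $\F_q$. The identity {\rm (A)} holds if and only if $p$ is regular. If $p$ is not regular, then $\Prob(\Phi=id)>M_{W,q}(id)$. The same statements hold for $H_{W,q}$.
\end{theorem}

\begin{proof}
For regular $p$, combine Theorems \ref{descent} and \ref{main}. For any $p$, these theorems, equation (\ref{trace}) and summation by parts give
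\[ |W|\left(\Prob(\Phi=id)-M_{W,q}(id)\right)=\sum_{k=0}^{n-1}\left(\frac1{q^k}-\frac1{q^{k+1}}\right)(\dim I_k-\dim I_k^0). \]
Every term is non-negative, as $I_k^0\subseteq I_k$. If $p$ is not regular, there is a linearly independent set $S$ of $k$ roots, for some $k$, with $\rk(S)<k$. Then $x_S\in I_{k-1}$, while $x_S\notin I_{k-1}^0$ by Lemma \ref{graded}.
\end{proof}

{\bf Remarks}

\begin{enumerate}
\item Let $G$ be split and let $\chi$ be a character of $W$. The $\theta_k$ are characters of $W$ whose sum is the regular character. By Theorem \ref{main} the expected value of $\chi(\Phi)$ is $\sum_k\langle\chi,\theta_k\rangle q^{-k}$. For fixed $p$ this is a polynomial in $1/q$ whose coefficients are non-negative integers summing to $\chi(id)$. This extends Hyde's formula to every split group and every characteristic.

\item For $G_2$, let $s$ be the number of $\Psi\in L$ with $\rk(\Psi)=1$. These sets partition the twelve roots, and each has $|\Psi|$ positive systems. By Theorem \ref{eigen} the eigenvalues $1,1/x,1/x^2$ have multiplicities $1$, $12-s$, $s-1$. Here $s=3$ for $p=2$, $s=4$ for $p=3$, and $s=6$ for $p\geq5$.
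\end{enumerate}

\section{Non-negativity} \label{positivity}

This section disproves assertion (B) and then constructs probability measures to take the place of $M_{W,q}$. The notation $u$, $z$, $c(A,B)$ is that of Theorem \ref{descent}.

\begin{lemma} \label{vanish}
Suppose that $x>0$ and that $M_{W,x}$ is non-negative. If $z(X')=0$ for every flat $X'\supseteq X$, then $u(A)=0$ for every face $A$ spanning $X$.
\end{lemma}

\begin{proof}
Use descending induction on $\dim X$. Let $A$ have type $K$. For $J\subsetneq K$ there is a face of type $J$ whose span properly contains $X$, so $u(A_J)=0$. The longest element $w$ of the subgroup generated by $\Pi\setminus K$ has descent set $\Pi\setminus K$. Hence
\[ 0\leq x^nM_{W,x}(w)=\sum_{J\subseteq K}u(A_J)=u(A). \]
These non-negative numbers $u(A)$ sum to $z(X)=0$.
\end{proof}

\begin{lemma} \label{three}
Let $B$ be a three dimensional face, and let $c$ be the number of faces with the same span. Suppose that the planes spanned by its three facets contain $l_1,l_2,l_3$ one dimensional flats. Then
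\[ u(B)=\frac{x^3-x}{c}+\frac{x-1}{2}-\frac{x^2-1}{4}\left(\frac1{l_1}+\frac1{l_2}+\frac1{l_3}\right). \]
\end{lemma}

\begin{proof}
Equation (\ref{weights}) gives weight $1$ to the origin and $\frac{x-1}2$ to a ray. It then gives weight $\frac{x^2-1}{2l}-\frac{x-1}2$ to a sector in a plane with $l$ lines. The number $c(A,B)$ counts the chambers in the span of $B$ which lie on the same side as $B$ of all its walls through $A$. So it is $1$ for the origin, $c/2$ for a facet and $c$ for $B$. Only $-B$ lies on the opposite side of all three walls, so by inclusion-exclusion the values at the three rays sum to $c/2+2$. Substitute these values in (\ref{weights}).
\end{proof}

\begin{theorem} \label{negative}
The measure $M_{W,q}$ takes a negative value for
\[ (W,q)=(D_n,3)\ (n\geq4),\quad(F_4,5),\quad(E_6,5),\quad(E_7,5),\quad(E_8,7). \]
These primes are good and regular. Thus Conjecture 1 of \cite{F1} is true for an irreducible type if and only if the type is $A$, $B$, $C$ or $G_2$.
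\end{theorem}

\begin{proof}
Let $G$ be split and simply connected, so that $\T^F=R^{\vee}_{\Z}/qR^{\vee}_{\Z}$, where $R^{\vee}_{\Z}$ is the coroot lattice. Each listed prime is good and does not divide the index of connection, so it is regular. Hence for a flat $X$ there are $q^{\dim X}$ elements $t\in\T^F$ with $R_t^{\perp}\subseteq X$. By (\ref{flatsum}), $z(X)$ is the number of $t\in\T^F$ with $R_t^{\perp}=X$.

As in Sommers \cite{So}, each $t$ is $W$-conjugate to the class of a point in the fundamental alcove dilated by $q$. Such a point has integer coordinates $s_0,\ldots,s_n\geq0$ with $\sum_in_is_i=q$, where the $n_i$ are the marks of the extended Dynkin diagram. The nodes with $s_i=0$ give linearly independent roots in $R_t$. The four smallest marks sum to $4,8,6,8$ for $D_n,F_4,E_7,E_8$ respectively. In these cases at most three $s_i$ are non-zero, so $z(X)=0$ whenever $\dim X\geq3$.

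For $E_6$ the marks are $1,1,1,2,2,2,3$. At most four $s_i$ are non-zero, and if four are, the remaining nodes form a diagram $A_3$. So $z$ vanishes on flats of dimension at least $4$, and on the three dimensional flats of type $A_2+A_1$.

The following table uses Bourbaki's numbering. In each row the subsets $K,K'$ of $\Pi$ are $W$-conjugate, of the indicated type. The numbers $l_i$ are read from the list of positive roots. Indeed, the number of lines in the plane orthogonal to $\Pi\setminus\{\alpha_i,\alpha_j\}$ is the number of distinct ratios $(a_i:a_j)$ among the roots $\sum_k a_k\alpha_k$ with $(a_i,a_j)\neq(0,0)$.
\[
\begin{array}{c|c|cc|cc}
W&\mbox{type}&K&l_1,l_2,l_3&K'&l_1,l_2,l_3\\ \hline
D_n&A_{n-3}&\{2,\ldots,n-2\}&3,3,3&\{1,\ldots,n-3\}&3,4,4\\
F_4&A_1&\{2\}&4,6,6&\{1\}&6,6,6\\
E_6&A_2+A_1&\{3,4,6\}&4,4,4&\{1,2,3\}&4,5,5\\
E_7&A_4&\{3,4,5,6\}&4,4,4&\{1,2,3,4\}&4,5,5\\
E_8&D_5&\{2,3,4,5,6\}&4,6,6&\{1,2,3,4,5\}&6,6,6
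\end{array}
\]
If $M_{W,q}$ were non-negative, Lemma \ref{vanish} would give $u(A_K)=u(A_{K'})=0$. But the two faces have the same $c$ and different values of $\sum_i1/l_i$, contradicting Lemma \ref{three}.

In types $A,B,C,G_2$, assertion (B) follows from the product formulas for $M_{W,x}$, as noted in \cite{F1}. Assertion (A) follows from Theorem \ref{sharp}.
\end{proof}

For example, for $D_4$ and $K=\{2\}$ one has $c=32$, and $u(A_K)=-\frac14$ at $x=3$. Thus $M_{D_4,3}(w)=-\frac1{324}$ when the descent set of $w$ consists of the three outer nodes. The next result shows that excluding further primes cannot rescue (B).

\begin{theorem} \label{negativeD}
If $q\geq3$ is odd and $n\geq3q$, then $M_{D_n,q}$ takes a negative value.
\end{theorem}

\begin{proof}
Write $q=2a+1$ and $\Lambda=\{-a,\ldots,a\}^n$. We compare $u$ with the weights $u'(A)=|\Lambda\cap A|$, which come from the type $B$ shuffle (compare Mahajan \cite{Ma}). A flat $X$ contains $q^{\dim X}$ points of $\Lambda$. So by (\ref{flatsum}), the sum of $u'$ over the faces spanning $X$ is also $z(X)$. The coordinates of a point of $\Lambda$ have at most $a+1$ absolute values, so $u'$ vanishes on faces of dimension greater than $a+1$. Suppose that $M_{D_n,q}$ is non-negative. By Lemma \ref{vanish}, $\delta=u-u'$ also vanishes on these faces.

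Let $1\leq m\leq(n-1)/2$. Take a flat $X$ with coordinates $y_0,\ldots,y_m$, where $y_0$ occurs once among the $n$ coordinates of $V$ and every other $y_i$ occurs at least twice. The induced arrangement is that of $B_{m+1}$ without the hyperplane $y_0=0$. It has $c=2^mm!(2m+1)$ chambers. Let $B$ be the chamber $|y_0|<y_1<\cdots<y_m$. Since (\ref{weights}) determines $u$ on a flat from the induced arrangement alone, $\delta_m=\delta(B)$ depends only on $m$. It is zero for $m>a$. We compute $\sum_{A\leq B}\delta(A)c(A,B)$ in two ways.

A face $A\leq B$ on which $y_1=\pm y_0$ spans a flat carrying a full type $B$ arrangement. By symmetry $u$ and $u'$ are constant on the chambers of that flat, so $\delta(A)=0$. The other faces are obtained by equating $y_1,\ldots,y_m$ in $j$ consecutive groups of sizes $m_1,\ldots,m_j$. For these $\delta(A)=\delta_j$ and $c(A,B)=c/(m_1!\cdots m_j!)$. The sum of $m!/(m_1!\cdots m_j!)$ over such groupings counts surjections, and equals $\sum_{i=1}^j(-1)^{j-i}\binom ji i^m$. Hence there are $\beta_1,\ldots,\beta_a$, independent of $m$, with
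\[ \sum_{A\leq B}\delta(A)c(A,B)=(2m+1)\sum_{i=1}^a\beta_i(2i)^m. \]

On the other hand, $\sum_Au'(A)c(A,B)$ counts the pairs $(\lambda,B')$ which land in $B$. Here $\lambda\in\Lambda\cap X$, $B'$ is a chamber of $X$, and the pair lands in the chamber containing $\lambda+\epsilon y$ for $y\in B'$ and small $\epsilon>0$. Restore the hyperplane $y_0=0$, and call a chamber of $B_{m+1}$ special if $|y_0|$ is its smallest absolute value. By symmetry, $q^{m+1}$ pairs land in each chamber of $B_{m+1}$. For a special target, the number of these which start from a special chamber is, again by symmetry, the number of $\lambda$ taking $0<y_0<\cdots<y_m$ to a special chamber. This is
\[ N=q^m+2\sum_{i=1}^a(2i-1)^m. \]
Indeed $\lambda_0=0$ imposes no condition, while $\lambda_0=\pm l\neq0$ requires each other coordinate to equal $l$ or to have absolute value greater than $l$. Special chambers are joined in pairs to form chambers of $X$, and $B$ is one such union. So $\sum_Au'(A)c(A,B)=2q^{m+1}-N$, and (\ref{weights}) gives $\sum_A\delta(A)c(A,B)=N-q^{m+1}$.

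It follows that the sequence
\[ f_m=(2m+1)\sum_{i=1}^a\beta_i(2i)^m-2\sum_{i=1}^a(2i-1)^m+2aq^m \]
vanishes for $1\leq m\leq3a+1$. It satisfies a linear recurrence of order $3a+1$, so it vanishes for all $m\geq1$. But $f_m/q^m\to2a$, a contradiction.
\end{proof}

Let $G$ be split over $\F_q$. Say that a probability measure $M$ on $W$ {\it models} $(G,q)$ if, for every $k\geq1$, the measure $M^k$ induces on conjugacy classes the law of $\Phi$ for $G$ over $\F_{q^k}$. This is the property that (A) and (B) together would have given $M_{W,q}$. By Theorems \ref{signed} and \ref{main}, every non-negative $q$-shuffle has it.

\begin{theorem} \label{walks}
Let $G$ be split over $\F_q$. There is a probability measure modelling $(G,q)$ in each of the following cases:
\begin{enumerate}
\item $p$ is good.
\item No root has zero differential, and $q\geq|W|$.
\item $G$ has type $G_2$.
\item $G$ is a symplectic, special orthogonal or spin group.
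\end{enumerate}
For simple, simply connected $G$ this covers all pairs $(G,q)$, except those of types $F_4,E_6,E_7,E_8$ with $p$ bad and $q<|W|$.
\end{theorem}

\begin{proof}
In case 1, a root in the real span of $R_t$ has a multiple prime to $p$ in $\Z R_t$, and so lies in $R_t$. Thus $R_t=R_A$ for some face $A$. Choose $t\in\T^F$ uniformly, choose $A$ uniformly among the faces with $R_A=R_t$, and let $v(A)$ be the chance of obtaining $A$. The chance that $S\subseteq R_A$ is $q^{-\rk(S)}$, so Lemma \ref{faces} gives a non-negative $q$-shuffle. (For regular $p$ it is $H_{W,q}$.)

In case 2, $E_0$ is the uniform measure. An orthogonal projection is positive semidefinite, so $|E_k(w)|\leq E_k(id)=\theta_k(id)/|W|$. Therefore
\[ |W|\,N_{G,q}(w)\geq1-\sum_{k\geq1}\frac{\theta_k(id)}{q^k}\geq1-\frac{|W|-1}{q}>0. \]
In the exceptional types every root pairs to $-1$ with some coroot, so no root has zero differential.

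In case 3, $N_{G,q}=\frac1q\,id+(1-\frac1q)(E_0-\frac1qE_2)$. The last remark of Section \ref{semisimple} gives $\theta_2(id)\leq p\leq q$. By the bound used in case 2, $E_0-\frac1qE_2$ is non-negative.

In case 4 we may assume that $p=2$. On taking powers of the measure, we may further assume that $q=2$. The roots are $\pm\varepsilon_i\pm\varepsilon_j$, together with $\pm\varepsilon_i$ in type $B$ and $\pm2\varepsilon_i$ in type $C$, where the $\varepsilon_i$ are characters of $T$. View a chamber of $B_n$ as a deck of $n$ signed cards, listed from the top in increasing order of $|\varepsilon_i|$. An element $t\in\T^F$ gives card $i$ the label $d\varepsilon_i(t)\in\F_2$. Define a random move $K_t$ in two steps.
\begin{itemize}
\item Divide the deck into maximal runs of adjacent cards with equal labels. In type $D$, give the top card of each run a new independent uniform sign. In type $B$ do the same, except for a run of $0$'s at the top of the deck. In type $C$ change no signs.
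\item Move the cards labelled $0$ to the top, keeping the relative order of cards with equal labels.
\end{itemize}
Regard $K_t$ as a Markov operator on functions of the deck, so that $wK_tw^{-1}=K_{wt}$. In type $D$ its image consists of functions not depending on the sign of the top card, that is, functions on the chambers of $D_n$. So it defines a Markov operator on those chambers, and the traces below are the same on either space. The average $K$ of the $K_t$ over $\T^F$ commutes with $W$. Hence it is left multiplication by a probability measure $M$.

Fix $t_1,\ldots,t_k\in\T^F$ and $w\in W$. Let $Q=K_{t_1}\cdots K_{t_k}w$ and $\Psi=\bigcap_{i,j}w^jR_{t_i}$. We claim that $\mathrm{tr}\,Q=b_{\Psi}(w)$. If $w$ has order $m$, then $Q^m=K_{t_1}\cdots K_{t_{km}}$, where $t_{i+k}=wt_i$. Put two cards in the same block if they have equal labels under each of $t_1,\ldots,t_{km}$. The zero block consists of the cards whose labels are all $0$. Call the top card of a block {\it free} in type $D$, and also in type $B$ unless the block is the zero block. A positive system of $\Psi$ records exactly the order within each block and the signs of the cards which are not free.

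Call a deck tidy if each block is contiguous and the zero block is on top. The moves $K_{t_i}$ and the element $w$ preserve tidiness. The $km$ moves sort the cards lexicographically by their labels, so they make every deck tidy. Thus $Q$ is nilpotent on the functions vanishing on tidy decks, and its trace can be computed on functions of tidy decks.

Every positive system of $\Psi$ comes from a tidy deck, and in a tidy deck only free cards receive new signs. So $U(\Psi)$ embeds in the functions of tidy decks, and $Q$ acts on it as $w$. Moreover every free card receives a new sign during the $km$ moves. If there is a card directly above it, the two stay adjacent until their labels first differ, and then it heads a run. If it is on top of the deck, it gets a new sign at once in type $D$, and at its first label $1$ in type $B$. So after $km$ moves the law of the deck depends only on the initial positive system of $\Psi$. In other words $Q^m$ maps all functions of tidy decks into $U(\Psi)$. This proves the claim.

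Now average over $t_1,\ldots,t_k$. A set $\Sigma\in L^w$ lies in $\Psi$ exactly when it lies in each of $R_{t_1},\ldots,R_{t_k}$, which has probability $2^{-k\,\rk(\Sigma)}$. By (\ref{moebius}) and Theorem \ref{eigen},
\[ \mathrm{tr}(K^kw)=\sum_{j=0}^n\frac{\theta_j(w)}{2^{kj}}. \]
Equation (\ref{trace}) and Theorem \ref{main} now show that $M$ models $(G,2)$.
\end{proof}

{\bf Remarks}

\begin{enumerate}
\item For the finitely many simple, simply connected pairs left out of Theorem \ref{walks}, Theorem \ref{main} still applies, and all powers of the signed measure $N_{G,q}$ have the correct class distributions. Whether some probability measure does the same in these cases is left open.

\item Theorems \ref{negative} and \ref{negativeD} decide Conjecture 1 of \cite{F1} type by type. They do not determine every $q$ for which $M_{W,q}$ has a negative value.
\end{enumerate}

\end{document}
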